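# Nonlinear cointegration is locally an i.i.d. regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider regression on the partial sums of a linear process attracted to a linear fractional stable motion, with errors that are serially dependent and correlated with the regressor. We prove that, once their time labels are discarded, the observations falling in a shrinking window are asymptotically equal in total variation to an i.i.d. sample with an exogenous regressor. The local time determines only the size of that sample. On a fixed interval the two samples are contiguous, and a quantitative comparison holds on a domain containing nearly all the data. These results hold when the Hurst index exceeds $1/(1+\alpha)$, where $\alpha$ is the index of stability. For $\alpha=2$ the threshold $1/3$ cannot be lowered, and below it we find the exact window width at which contiguity is lost. As an application we obtain convergence rates and a limit distribution for series estimators under endogeneity.

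## 1. Introduction

Suppose that $x_t=\sum_{s\le t}v_s$ sums a linear process, and that $d_n^{-1}x_{\lfloor nr\rfloor}$ converges in finite-dimensional distributions to a linear fractional stable motion $X$, with Hurst index $H$, stability index $\alpha$ and local time $\mathcal L$. Put $e_n:=n/d_n$. Up to time $n$, a window of width $h_n$ near the origin is visited about $e_nh_n\mathcal L(0)$ times [Jeganathan (2004), Wang and Phillips (2009a)]. Duffy (2016) made this law uniform in the location and shape of the window.

Such laws underlie the nonparametric analysis of the cointegrating regression
$$y_t=m_0(x_t)+u_t. \tag{1.1}$$
Wang and Phillips (2009b, 2016) discovered that kernel estimators of $m_0$ remain consistent and asymptotically normal when $u_t$ is correlated with the regressor, although no instruments are used. Duffy (2017) obtained uniform rates in this setting for $H>1/3$. Karlsen, Myklebust and Tjøstheim (2007) treat Markov regressors.

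The theory has been built one estimator at a time, each with its own martingale and local time calculations; see Chen and Stengos (2026) for a recent instance. Series estimation, which Duffy (2016) names as the motivation for his uniform law, has been studied through particular orthogonal expansions [Dong and Gao (2018), Dong and Linton (2018)]. Yet the conclusions for kernel estimators look like those for an i.i.d. sample of random size. This suggests that they reflect a property of the data rather than of the estimator.

We prove that this is so. Let $\mathcal S_n(W)$ be the unordered collection of the pairs $(x_t,u_t)$ with $t\le n$ and $x_t\in W$. Let $\mathcal S_n^*(W)$ consist of equally many i.i.d. pairs, each with a regressor uniform on $W$ and an independent error. For $H>1/(1+\alpha)$ we show that
$$d_{\mathrm{TV}}\bigl(\mathcal S_n(W_n),\mathcal S_n^*(W_n)\bigr)\to0 \tag{1.2}$$
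whenever the width of $W_n$ tends to zero, however slowly. For a fixed window, $\mathcal S_n$ is contiguous to $\mathcal S_n^*$.

Consequently every local procedure that ignores the order of the observations inherits its i.i.d. limit law. Every such procedure on a fixed interval, local or not, inherits its i.i.d. rate. We pay for this with smoothness and invertibility conditions that are stronger than those needed for kernel estimators alone (Remark 2.2).

The convergence (1.2) is not the usual Poisson approximation for rare events. The expected number of pairs of consecutive visits to the window is of order $e_nh_n^2$, which diverges at the bandwidths used in practice. The sample therefore contains many strongly dependent pairs. The point is that no statistic can detect them.

For stationary weakly dependent data, the idea that localization removes dependence is known as whitening by windowing [Hart (1996)]. Neumann (1998) and Neumann and Kreiss (1998) gave strong approximations of this kind, with small but nonzero errors. Han and Niles-Weed (2024) proved that a random permutation of independent, non-identically distributed observations is contiguous to an i.i.d. sample. Our Proposition 4.3 is a Poisson counterpart of their bound. The work specific to the present problem lies in making a nonstationary, non-Markov and endogenous sample conditionally independent, and in controlling its conditional intensity.

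Sections 2 and 3 give the assumptions and results. Section 4 outlines the proof, and Section 5 applies the results to series regression. The theorems are proved in Sections 6 and 9, and the supporting results in Sections 7, 8 and 10.

### 1.1. Notation

An unordered sample is identified with a finite point measure, and $d_{\mathrm{TV}}$ is the total variation distance between laws. We call $S_n$ *contiguous* to $S_n^*$ if $\mathbb P\{S_n^*\in A_n\}\to0$ implies $\mathbb P\{S_n\in A_n\}\to0$. Weak convergence is written $\rightsquigarrow$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when also $b\lesssim a$. Constants may depend on the model. The law of $u_0$ is $P_u$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(P_u)$.

## 2. Model and assumptions

Parts (i) and (ii) of the first assumption describe the regressors of Jeganathan (2004) and Duffy (2016). Part (iii) adds invertibility.

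**Assumption 1.**

(i) $\{\varepsilon_t\}$ is i.i.d., and $B_k^{-1}\sum_{t=1}^k\varepsilon_t$ converges weakly to a nondegenerate strictly $\alpha$-stable law, $\alpha\in(0,2]$, which is symmetric if $\alpha=1$.

(ii) $x_t=\sum_{s=1}^tv_s$ and $v_t=\sum_{k\ge0}\phi_k\varepsilon_{t-k}$, where one of the following holds:

- (a) $\alpha>1$, $\sum|\phi_k|<\infty$ and $\sum\phi_k\ne0$, in which case $H:=1/\alpha$;
- (b) $\phi_k\sim\pm k^{H-1-1/\alpha}\pi_k$, with $\pi_k>0$ slowly varying and $1/\alpha<H<1$;
- (c) $\phi_k$ has the form in (b), but with $0<H<1\wedge(1/\alpha)$ and $\sum\phi_k=0$.

(iii) With $a_k:=\sum_{j\le k}\phi_j$, we have $a_0\neq0$, and the power series $\sum b_jz^j:=1/\sum a_kz^k$ satisfies $\|b\|_1:=\sum|b_j|<\infty$.

Part (iii) holds for ARFIMA regressors with a positive order of integration and an invertible ARMA part.

By Karamata's theorem, $|a_k|\sim c_k$ for a positive sequence $c_k$ that is regularly varying with index $H-1/\alpha$. Set $d_k:=B_kc_k$ and $e_k:=k/d_k$. Then $d_k$ is regularly varying with index $H$, and $\sum_{k\le n}d_k^{-1}\asymp e_n$. Up to sign, the limit of $d_n^{-1}x_{\lfloor nr\rfloor}$ is
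$$X(r)=\int\bigl[(r-s)_+^{H-1/\alpha}-(-s)_+^{H-1/\alpha}\bigr]\,dZ(s),$$
where $Z$ is the stable Lévy motion determined by (i), and $X=Z$ if $H=1/\alpha$. We write $\mathcal L$ for the continuous local time of $X$ on $[0,1]$.

**Assumption 2.** There is an i.i.d. sequence $\{\omega_t\}_{t\in\mathbb Z}$, conditional on which all the $\varepsilon_t$ and $u_t$ are mutually independent, and:

(i) $\varepsilon_t$ is conditionally normal, with mean $\mu_t=\mu(\omega_t)$ and standard deviation $\sigma_t=\sigma(\omega_t)>0$;

(ii) $u_t$ has conditional density $g_t=g(\cdot\,;\omega_t,\omega_{t-1},\ldots)$ with respect to $P_u$;

(iii) with $\|\Psi\|_*^2:=\mathbb E[(1+\sigma_0^{-2})\|\Psi\|^2]$, we have $\|g_0\|_*<\infty$ and
$$\sum_{l\ge1}l^{3/2}\bigl\|g_0-\mathbb E[g_0\mid\omega_{-l},\ldots,\omega_0]\bigr\|_*<\infty.$$

The latent sequence carries both the serial dependence of $u_t$ and its endogeneity. No moment of $u_t$ is required. Since $\|g_0\|\ge1$, part (iii) includes $\mathbb E\sigma_0^{-2}<\infty$. Conditional normality is only a smoothness condition, as the following lemma shows.

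**Lemma 2.1.** *Let $p$ be a positive density with $|p^{(k)}|\le Bp$ for $k=1,\ldots,4$. Then $p$ is the density of $\mu+\sigma\xi$, where $\xi$ is standard normal and independent of $(\mu,\sigma)$. The law of $\sigma$ depends only on $B$, and $\mathbb E\sigma^{-2}<\infty$.*

The lemma covers the Student, logistic and non-Gaussian symmetric stable laws.

**Example 2.1 (Gaussian models).** Let $(\varepsilon_t,\eta_t)$ be i.i.d., centred and nonsingular normal, and let $u_t=\theta(L)\eta_t$ be a causal, invertible ARMA process.

For small $\sigma$, write $(\varepsilon_t,\eta_t)=(\varepsilon_t',\eta_t')+\sigma(\xi_t,\xi_t')$, with $\xi,\xi'$ independent standard normal noises. The spectral density of $\sigma\theta(L)\xi_t'$ is rational and bounded below. In law, that process is therefore white noise plus an independent causal ARMA process, with innovations $\xi_t''$, say. Take $\omega_t=(\varepsilon_t',\eta_t',\xi_t'')$. Mehler's formula gives
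$$\mathbb E\|\mathbb E[g_0\mid\omega_{-l},\ldots,\omega_0]\|^2=(1-R_l^2)^{-1},$$
where $R_l$ is the multiple correlation of $u_0$ with $\omega_{-l},\ldots,\omega_0$. As $R_l$ converges geometrically to a limit below one, Assumption 2 holds.

**Example 2.2 (Nonlinear errors).** Let $(\varepsilon_t,\eta_t)$ be i.i.d., with the conditional density of $\varepsilon_0$ given $\eta_0$ satisfying Lemma 2.1 for a fixed $B$. Let $U_t$ be a bounded function of $(\eta_t,\eta_{t-1},\ldots)$ such that the $L^2$ norms of $U_0-\mathbb E[U_0\mid\eta_{-l},\ldots,\eta_0]$ are summable against $l^{3/2}$.

Then Assumption 2 holds if $u_t$ is $U_t$ plus independent i.i.d. noise with a Lipschitz log-density. It also holds for $u_t=U_t$ if $U_t$ takes finitely many values. Indeed, take $\omega_t=(\eta_t,\mu_t,\sigma_t)$. In both cases $g_t$ is a bounded Lipschitz function of $U_t$, and $\sigma_0$ is independent of $\{\eta_t\}$.

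Fix $\gamma\in(0,1]$ with $\mathbb E|\varepsilon_0|^{2\gamma}<\infty$. Any $\gamma<\alpha/2$ will do, and $\gamma=1$ will do if the variance is finite. Define
$$\kappa_n:=\sum_{k=1}^n(1+c_k)^\gamma d_k^{-1-2\gamma}. \tag{2.1}$$

**Remark 2.1.** If $H>1/(1+\alpha)$, then $\kappa_n=O(1)$ for $\gamma$ close enough to $\alpha/2$. This includes every case with $H\ge1/\alpha$, and every case with $\alpha=2$ and $H>1/3$.

**Remark 2.2.** Assumption 2 does not cover every linear error process allowed by Wang and Phillips (2016) or Duffy (2017). Some nondegeneracy is unavoidable for a result in total variation. If $x_t$ is a random walk and $u_t=\varepsilon_t$, then $x_t-u_t=x_{t-1}$. Two consecutive visits to the window then produce an exact identity that never occurs in an i.i.d. sample.

Let $N_n(W):=\#\{t\le n:x_t\in W\}$, and fix an interval $J:=[-R,R]$.

**Proposition 2.1.** *Under Assumptions 1 and 2, $N_n(J)/(2Re_n)\rightsquigarrow\mathcal L(0)$, and $\mathcal L(0)>0$ almost surely.*

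The convergence is Theorem 3(i) of Jeganathan (2004), and also follows from Theorem 3.1 of Duffy (2016). Their requirement that a power of the characteristic function of $\varepsilon_0$ be integrable follows from Assumption 2 (see Section 8). Positivity is proved in Section 10.

## 3. A total variation law for the local sample

Recall that $\mathcal S_n(W)=\sum_{t\le n}\mathbf 1\{x_t\in W\}\delta_{(x_t,u_t)}$. Given $N_n(W)$, the sample $\mathcal S_n^*(W)$ consists of that many independent draws from $\mathrm{Unif}(W)\otimes P_u$.

**Theorem 3.1.** *Suppose Assumptions 1 and 2 hold. Let $W_n\subset J$ be Borel sets of Lebesgue measure $h_n>0$.*

*(i) If $h_n\kappa_n\to0$, then (1.2) holds. If also $e_nh_n\to\infty$, then $N_n(W_n)/(e_nh_n)\rightsquigarrow\mathcal L(0)$.*

*(ii) If $h_n\kappa_n=O(1)$, then $\mathcal S_n(W_n)$ is contiguous to $\mathcal S_n^*(W_n)$. More precisely, for every $\delta>0$ there is a $C$ such that, for all large $n$ and all measurable $A$,*
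$$\mathbb P\{\mathcal S_n(W_n)\in A\}\le\delta+C\,\mathbb P\{\mathcal S_n^*(W_n)\in A\}^{1/4}.$$

When $H>1/(1+\alpha)$, part (i) applies to every shrinking window and part (ii) to $J$ itself.

A fixed interval holds a vanishing fraction of the data. To treat a wide domain, fix $M,\theta>0$. Let $D_n$ be the union of those cells $J_j:=[j,j+1)$, $|j|\le Md_n$, for which $N_n(J_j)\ge\theta e_n$. This is the analogue of the domain in Section 5 of Duffy (2016).

The discarded cells hold at most about $2M\theta n$ observations, and $x_t/d_t$ is tight. So by taking $M$ large and then $\theta$ small, $D_n$ can be made to hold any fraction less than one of the sample, with probability as high as we wish. Define $\mathcal S_n^*(D_n)$ by keeping the count in each cell $J_j\subset D_n$ and redrawing its points independently from $\mathrm{Unif}(J_j)\otimes P_u$.

**Theorem 3.2.** *Suppose Assumptions 1 and 2 hold. For every $\delta>0$ there is a $C$ such that, for all large $n$ and all measurable $A$,*
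$$\mathbb P\{\mathcal S_n(D_n)\in A\}\le\delta+\exp\{Cd_n(\kappa_n+\log n)\}\,\mathbb P\{\mathcal S_n^*(D_n)\in A\}^{1/4}.$$

For $H>1/(1+\alpha)$, dependence and endogeneity together therefore cost at most a multiple of $\log n$ degrees of freedom per unit length of the domain. Corollary 5.2(iii) makes this concrete.

The next result shows that the condition in Theorem 3.1(ii) cannot be improved.

**Theorem 3.3.** *Let $(\varepsilon_t,u_t)$ be i.i.d. standard bivariate normal with correlation $\rho$, where $0<|\rho|<1$. Let $\sum a_kz^k=(1-z)^{-H-1/2}$ with $0<H<1/3$, and let $W_n=[0,h_n]$ with $h_n\le1$. Then $\mathcal S_n(W_n)$ is contiguous to $\mathcal S_n^*(W_n)$ if and only if $h_n=O(n^{3H-1})$.*

**Remark 3.1.** The obstruction is an endogeneity bias. When $h_nn^{1-3H}\to\infty$, the proof shows that the average of the errors in the window is at least of order $n^{-H}$, with probability bounded away from zero. This exceeds the i.i.d. order $(e_nh_n)^{-1/2}$. We do not settle the case of a fixed window at $H=1/3$, nor the optimality of $1/(1+\alpha)$ for $\alpha<2$.

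**Remark 3.2.** The comparisons concern $(x_t,u_t)$, so they hold simultaneously for every $m_0$, and for nonseparable models $y_t=G(x_t,u_t)$. They say nothing about procedures that use the time order.

## 4. Outline of proof and auxiliary results

### 4.1. Outline of proof

The proof has three steps.

1. We extract from each $x_t$ a small independent Gaussian component. Conditional on everything else, the observations are then exactly independent.
2. We show that their conditional intensity, which is of order $e_n$, is constant on bounded sets up to an error of order $(e_n\kappa_n)^{1/2}$. This is an estimate of the "zero energy" type studied by Duffy (2016), for sums with values in $L^2(P_u)$.
3. We compare independent points with a Poisson process by a bound that does not involve the expected number of points.

A Poisson process with constant intensity is an i.i.d. sample given its size, and this yields the theorems.

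### 4.2. Key auxiliary results

Let $\mathcal H$ be generated by $\{\omega_t\}_{t\in\mathbb Z}$ and $\{\varepsilon_t\}_{t\le0}$. Define $\varsigma_t>0$ by
$$\varsigma_t^{-2}:=\|b\|_1\sum_{j\ge0}|b_j|\,\sigma_{t+j}^{-2}. \tag{4.1}$$

**Proposition 4.1.** *For each $n$, the model can be realized on a space with a $\sigma$-field $\mathcal G\supset\mathcal H$, given which the pairs $(x_t,u_t)$, $t\le n$, are independent. Their conditional densities with respect to $\mathrm{Leb}\otimes P_u$ are $f_t(x)g_t(u)$, where $f_t$ is a normal density with standard deviation $\varsigma_t$.*

Put
$$\Lambda(x,u):=\sum_{t\le n}f_t(x)g_t(u),\qquad \Lambda^0(x):=\sum_{t\le n}f_t(x),$$
and let $\bar\Lambda_I$ be the average of $\Lambda^0$ over an interval $I$.

**Proposition 4.2.** *Uniformly over $x\in\mathbb R$ and intervals $I\ni x$ of bounded length:*

*(i) $\mathbb E\|\Lambda(x,\cdot)-\bar\Lambda_I\|^2\lesssim e_n\kappa_n$;*

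*(ii) $\mathbb E\Lambda^0(x)\lesssim e_n$ and $\sum_{t\le n}\mathbb E[f_t(x)^2\|g_t\|^2]\lesssim e_n$;*

*(iii) $\lim_{z\downarrow0}\limsup_n\sup_xe_n^{-1}\sum_{t\le n}\mathbb E[f_t(x)^2\|g_t\|^2\mathbf 1\{\varsigma_t<z\}]=0$.*

The last result concerns $n\ge2$ arbitrary independent points. Let $\Xi$ be the point measure formed by those that fall in a standard Borel space $E$. Suppose the $t$th point has sub-probability density $q_t$ on $E$. For a positive integrable function $\nu$, let $\Pi_\nu$ be the Poisson law with intensity $\nu$, and put
$$\Delta:=\int\frac{(\sum_tq_t-\nu)^2}{\nu},\qquad\tau_t:=\int\frac{q_t^2}{\nu},\qquad\tau:=\sum_t\tau_t.$$

**Proposition 4.3.**

*(i) $d_{\mathrm{TV}}(\Xi,\Pi_\nu)\le C(\Delta+\tau)^{1/2}$ for an absolute constant $C$.*

*(ii) Suppose that $c\in(0,1]$ and $\mathcal B\subset\{1,\ldots,n\}$ are such that $\sum_{t\in\mathcal B}\tau_t\le1/4$, and $\int q_t\le1-c$ for $t\notin\mathcal B$. Then for all $A$,*
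$$\mathbb P\{\Xi\in A\}\le\exp\{3\Delta+2\tau\log(2/c)\}\,\Pi_\nu(A)^{1/4}.$$

*(iii) If $\int\nu\le n$, then for all $A$,*
$$\mathbb P\{\Xi\in A\}\le6\exp\{3\Delta+2\tau\log2n\}\,\Pi_\nu(A)^{1/4}.$$

## 5. An application to series regression

Let $T_n$ be a real statistic, defined for samples of every size and symmetric in the observations $(x_t,y_t)$ from (1.1). By an *i.i.d. sample on $W$* we mean one generated by (1.1) from pairs with law $\mathrm{Unif}(W)\otimes P_u$.

**Corollary 5.1.** *Suppose Assumptions 1 and 2 hold.*

*(i) Let $h_n\kappa_n\to0$ and $e_nh_n\to\infty$. Suppose $T_n\rightsquigarrow T$ for i.i.d. samples on $W_n$ of any deterministic size $k_n\asymp e_nh_n$. Then $T_n\rightsquigarrow T$ for the observations with $x_t\in W_n$.*

*(ii) Let $\kappa_n=O(1)$. Suppose $T_n$ is $O_p(1)$, or $o_p(1)$, for i.i.d. samples on $J$ of any deterministic size $k_n\asymp e_n$. Then the same holds for the observations with $x_t\in J$.*

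*Proof.* A hypothesis that holds along every such sequence $k_n$ holds uniformly over sizes within a fixed factor of $e_nh_n$, or of $e_n$. Since $0<\mathcal L(0)<\infty$, the conclusion holds for $\mathcal S_n^*$. Now apply Theorem 3.1. In the $O_p(1)$ case, apply it to the events $\{|T_n|>M_n\}$ for arbitrary $M_n\to\infty$. ∎

Part (i) transfers limit laws and the validity of confidence procedures. It applies equally to local polynomial, quantile and shape-constrained methods, and to data-driven tuning based on the window.

A series estimator is not local, and its analysis uses all the comparisons of Section 3. Let $\hat m$ be the least squares fit over a linear space $\mathcal V_n$ of dimension $p_n$. Let $\tilde m$ be the corresponding fit to the noiseless values $m_0(x_t)$. For a space of functions on $J$, let $\beta_n(x)$ be a basis orthonormal under $\mathrm{Unif}(J)$, and put $K_n(x,x'):=\beta_n(x)^{\mathsf T}\beta_n(x')$.

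**Corollary 5.2.** *Suppose Assumptions 1 and 2 hold, $H>1/(1+\alpha)$, $\mathbb Eu_0=0$ and $\mathbb Eu_0^2=\sigma_u^2\in(0,\infty)$. In (i) and (ii) the fit uses the $N:=N_n(J)$ observations in $J$.*

*(i) Let $m_0$ be Hölder of order $s>1/2$ on $J$, and let $\mathbb E|u_0|^{2+1/s}<\infty$. For splines with equally spaced knots, degree above $s\vee1$ and dimension $\asymp(N/\log N)^{1/(2s+1)}$,*
$$\sup_J|\hat m-m_0|=O_p\bigl((e_n/\log e_n)^{-s/(2s+1)}\bigr).$$

*(ii) Let $\mathcal V_n$ be deterministic with $\sup_JK_n(x,x)=o(e_n/\log n)$. Suppose that for some $x_0\in J$ and every $r>0$,*
$$\int_{J\cap\{|x-x_0|>r\}}K_n(x_0,x)^2\,dx=o(K_n(x_0,x_0)). \tag{5.1}$$
*Then $\{N/K_n(x_0,x_0)\}^{1/2}\{\hat m(x_0)-\tilde m(x_0)\}\rightsquigarrow N(0,\sigma_u^2)$.*

*(iii) Let $u_0$ be sub-Gaussian, let $\mathcal V_n$ be any deterministic space of functions on $\mathbb R$, and fit on $D_n$. Then*
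$$\sum_{x_t\in D_n}(\hat m-m_0)^2(x_t)=\min_{m\in\mathcal V_n}\sum_{x_t\in D_n}(m-m_0)^2(x_t)+O_p(p_n+d_n\log n).$$

Condition (5.1) holds at interior points for piecewise polynomials on a shrinking uniform mesh, and for trigonometric polynomials of growing degree.

In (iii), suppose $m_0$ is uniformly Hölder of order $s$ on $\mathbb R$. Splines of degree above $s$ with knot spacing $e_n^{-1/(2s+1)}$ then have in-sample mean squared error $O_p(e_n^{-2s/(2s+1)})$ on all of $D_n$.

*Proof.* (i) Under these conditions, Chen and Christensen (2015, Section 2) prove the rate $(k/\log k)^{-s/(2s+1)}$ for i.i.d. samples of size $k$. Apply Corollary 5.1(ii).

(ii) Take $W_n=J\cap[x_0-r_n,x_0+r_n]$, where $r_n\to0$ so slowly that $e_nr_n\to\infty$ and (5.1) holds with $r=r_n$. Let $T_n$ be the statistic in the statement, and put
$$T_n':=\{2RN_n(W_n)K_n(x_0,x_0)/h_n\}^{-1/2}\sum_{x_t\in W_n}K_n(x_0,x_t)u_t.$$

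We first show that $T_n-T_n'=o_p(1)$ under $\mathcal S_n^*(J)$. The Gram matrix $\hat G$ of $\beta_n$ tends to the identity in operator norm [Chen and Christensen (2015), Lemma 2.1]. Replacing $\hat G^{-1}$ by the identity therefore changes $T_n$ by a term whose variance, given the regressors, is $o_p(1)$. By (5.1), deleting the summands with $x_t\notin W_n$ changes it by a term of variance $o(1)$. Finally, $2RN_n(W_n)/(h_nN)\to1$ in probability.

By contiguity, $T_n-T_n'=o_p(1)$ also holds for the actual data.

For an i.i.d. sample on $W_n$ of size $\asymp e_nh_n$, $T_n'$ is a sum of centred i.i.d. terms. Its variance tends to $\sigma_u^2$ by (5.1). Its weights are uniformly $O(\{\sup_JK_n(x,x)/e_n\}^{1/2})=o(1)$, so Lindeberg's theorem applies. Corollary 5.1(i) completes the proof.

(iii) The difference between the two sums is $|Pu|^2$, where $P$ is a projection of rank at most $p_n$ determined by the regressors. Under $\mathcal S_n^*(D_n)$, the errors are i.i.d. sub-Gaussian given the regressors. Hence $\mathbb P\{|Pu|^2>C(p_n+z)\}\le e^{-z}$ for all $z>0$ [Hsu, Kakade and Zhang (2012)]. Take $z$ to be a large multiple of $d_n\log n$ and apply Theorem 3.2. ∎

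## 6. Proofs of Theorems 3.1 and 3.2

We shall compare the sample with a mixture of Poisson processes. The following lemma then corrects the law of the counts.

**Lemma 6.1.** *Let $P$ and $Q$ be laws on a common space, and let $\mathbf N$ be a countably valued statistic. Let $P^*$ give $\mathbf N$ its law under $P$, and have the conditional law of $Q$ given $\mathbf N$. Then $d_{\mathrm{TV}}(P,P^*)\le2d_{\mathrm{TV}}(P,Q)$. Moreover, if $P(A)\le\delta+CQ(A)^{1/4}$ for all $A$, then $P(A)\le2\delta+C\delta^{-1/4}P^*(A)^{1/4}$ for all $A$.*

*Proof.* The first claim holds because $d_{\mathrm{TV}}(P^*,Q)$ equals the distance between the two laws of $\mathbf N$. For the second, let $F$ be the set of $k$ with $P\{\mathbf N=k\}\ge\delta Q\{\mathbf N=k\}$. Then $P\{\mathbf N\notin F\}\le\delta$, and $Q(A\cap\{\mathbf N\in F\})\le\delta^{-1}P^*(A)$. ∎

*Proof of Theorem 3.1.* Given $\mathcal G$, the count $N_n(J)$ is a sum of independent indicators with mean $2R\bar\Lambda_J$. Its expected conditional variance is $O(e_n)$ by Proposition 4.2(ii). So Proposition 2.1 gives
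$$\bar\Lambda_J/e_n\rightsquigarrow\mathcal L(0)>0. \tag{6.1}$$

Apply Proposition 4.3 conditionally on $\mathcal G$, with $E=W_n\times\mathbb R$, $q_t=f_tg_t$ and the constant intensity $\nu=\bar\Lambda_J$. By (6.1) and Proposition 4.2,
$$\Delta=O_p(h_n\kappa_n),\qquad\tau=O_p(h_n). \tag{6.2}$$
Let $Q:=\mathbb E\,\Pi_\nu$. Under $Q$, and given their number, the points are i.i.d. with law $\mathrm{Unif}(W_n)\otimes P_u$.

(i) Since $\kappa_n\gtrsim1$, both quantities in (6.2) are $o_p(1)$. Proposition 4.3(i) and bounded convergence give $d_{\mathrm{TV}}(\mathcal S_n(W_n),Q)\to0$. Lemma 6.1 then gives (1.2). Under $Q$ the count is mixed Poisson with mean $h_n\bar\Lambda_J$, so the last claim follows from (6.1).

(ii) Let $\mathcal B:=\{t:\varsigma_t<z\}$. For $t\notin\mathcal B$,
$$\int q_t\le\mathbb P\{|N(0,1)|\le R/z\}=:1-c.$$
By (6.1) and Proposition 4.2(iii), we may fix $z$ so small that $\sum_{t\in\mathcal B}\tau_t\le1/4$ with probability at least $1-\delta/2$ for large $n$. By (6.2), $\Delta$ and $\tau$ are bounded by a constant with probability at least $1-\delta/2$. Proposition 4.3(ii) and Jensen's inequality give
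$$\mathbb P\{\mathcal S_n(W_n)\in A\}\le\delta+CQ(A)^{1/4}.$$
Apply Lemma 6.1, noting that $\delta$ is arbitrary. ∎

*Proof of Theorem 3.2.* Let $\tilde D$ be the union of the cells $J_j$, $|j|\le Md_n$, with $\bar\Lambda_{J_j}\ge\theta e_n/6$. This set is $\mathcal G$-measurable. For any other cell with $|j|\le Md_n$, Chernoff's bound gives
$$\mathbb P\{N_n(J_j)\ge\theta e_n\mid\mathcal G\}\le(e/6)^{\theta e_n}.$$
There are $O(d_n)$ cells, so $D_n\subset\tilde D$ with probability tending to one. On that event $\mathcal S_n(D_n)=\Gamma(\mathcal S_n(\tilde D))$, where $\Gamma$ empties every cell holding fewer than $\theta e_n$ points.

Take $E=\tilde D\times\mathbb R$, and let $\nu=\bar\Lambda_{J_j}$ on the $j$th cell. Then $\int\nu\le n$. Proposition 4.2 gives $\mathbb E\Delta\lesssim d_n\kappa_n$ and $\mathbb E\tau\lesssim d_n$. Let $Q$ be the image of $\mathbb E\,\Pi_\nu$ under $\Gamma$. By Markov's inequality, Proposition 4.3(iii) and Jensen's inequality, for large $n$,
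$$\mathbb P\{\mathcal S_n(D_n)\in A\}\le\delta+\exp\{Cd_n(\kappa_n+\log n)\}\,Q(A)^{1/4}.$$
Under $Q$, and given the vector $\mathbf N$ of cell counts, the points are drawn as in $\mathcal S_n^*(D_n)$. Lemma 6.1 completes the proof. ∎

## 7. Proofs of Propositions 4.1 and 4.3

*Proof of Proposition 4.1.* Write
$$x_t=x_t^0+\sum_{r=1}^ta_{t-r}\varepsilon_r, \tag{7.1}$$
where $x_t^0$ depends only on $\{\varepsilon_r\}_{r\le0}$. Given $\mathcal H$, the vector $(x_1,\ldots,x_n)$ is Gaussian.

For $w\in\mathbb R^n$, put $G_r:=\sum_{t=r}^na_{t-r}w_t$, with $G_r=0$ for $r>n$. Then
$$\operatorname{Var}\Bigl(\sum_tw_tx_t\Bigm|\mathcal H\Bigr)=\sum_{r\ge1}\sigma_r^2G_r^2,\qquad w_t=\sum_{j\ge0}b_jG_{t+j}.$$
By the Cauchy–Schwarz inequality and (4.1),
$$\varsigma_t^2w_t^2\le\|b\|_1^{-1}\sum_{j\ge0}|b_j|\,\sigma_{t+j}^2G_{t+j}^2.$$
Summing over $t$ shows that the conditional covariance matrix dominates $\operatorname{diag}(\varsigma_t^2)$.

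We may therefore realize $x_t=\tilde x_t+\varsigma_t\zeta_t$, where $\tilde x$ is Gaussian given $\mathcal H$, and the $\zeta_t$ are i.i.d. standard normal and independent of $(\mathcal H,\tilde x)$. Given $\mathcal H$, the $u_t$ are independent of one another and of the regressor, so they may be taken conditionally independent of $(\tilde x,\zeta)$. Let $\mathcal G$ be generated by $\mathcal H$ and $\tilde x$. ∎

*Proof of Proposition 4.3.* The main step is a multivariate form of the Charlier–Parseval method of Zacharovas and Hwang (2010). It produces a determinant analogous to the permanent bound of Han and Niles-Weed (2024). We may assume that $\Delta$ and $\tau$ are finite.

*Step 1: adjusting the intensity.* Put $q:=\sum_tq_t$ and $\nu_1:=q\vee(\nu/2)$. Let $\Xi'$ be $\Xi$ plus an independent Poisson process of intensity $\nu_1-q$.

Where $q<\nu/2$ we have $(q-\nu)^2/\nu\ge\nu/4$. Hence $\int(\nu_1-q)\le2\Delta$, and so
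$$d_{\mathrm{TV}}(\Xi,\Xi')\le2\Delta,\qquad\mathbb P\{\Xi\in A\}\le e^{2\Delta}\,\mathbb P\{\Xi'\in A\}. \tag{7.2}$$
Since $|\nu_1-\nu|\le|q-\nu|$, the formula for the Poisson likelihood ratio gives
$$\int\Bigl(\frac{d\Pi_{\nu_1}}{d\Pi_\nu}\Bigr)^2d\Pi_\nu=\exp\int\frac{(\nu_1-\nu)^2}{\nu}\le e^\Delta. \tag{7.3}$$

*Step 2: an operator bound.* Let $\mathsf K$ be the positive operator on $L^2(\nu_1)$ with quadratic form $w\mapsto\sum_t(\int q_tw)^2$. Its trace is $\sum_t\int q_t^2/\nu_1\le2\tau$. We claim that, under the hypotheses of (ii), its norm is at most $1-c/2$.

Let $\int w^2\nu_1=1$, and put $a:=\sum_{t\notin\mathcal B}\int q_tw^2\le1$. By the Cauchy–Schwarz inequality, the terms with $t\notin\mathcal B$ sum to at most $(1-c)a$. The terms with $t\in\mathcal B$ sum to at most $1-a$, and also to at most $2\sum_{\mathcal B}\tau_t\le1/2$. The claim follows from
$$(1-c)a+\min(1-a,1/2)\le1-c/2.$$

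*Step 3: Parseval's identity.* Take a finite partition of $E$, discarding null cells. For this step regard $q_t$ and $\nu_1$ as vectors of cell masses. Let $Y$ be the vector of counts of $\Xi'$. Its likelihood ratio $\mathsf L$ with respect to independent Poisson counts of means $\nu_{1i}$ grows at most polynomially, and so is square integrable.

The Charlier polynomials $C_{\mathbf k}$ are defined by
$$\prod_i(1+z_i)^{y_i}e^{-\nu_{1i}z_i}=\sum_{\mathbf k}C_{\mathbf k}(y)z^{\mathbf k}.$$
They form a complete orthogonal system under the Poisson law, with squared norms $\nu_1^{\mathbf k}/\mathbf k!$. Their expectations under the law of $Y$ have the generating function
$$F(z):=\sum_{\mathbf k}\mathbb EC_{\mathbf k}(Y)\,z^{\mathbf k}=\prod_t(1+q_t\cdot z)e^{-q_t\cdot z}.$$

Let $Z_i$ be independent circular complex Gaussians with $\mathbb E|Z_i|^2=1/\nu_{1i}$. The monomials $Z^{\mathbf k}$ are orthogonal, with squared norms $\mathbf k!/\nu_1^{\mathbf k}$. By Parseval's identity and the inequality $|(1+z)e^{-z}|^2\le e^{|z|^2}$,
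$$\int\mathsf L^2\,d\Pi_{\nu_1}=\mathbb E|F(Z)|^2\le\mathbb E\exp\sum_t|q_t\cdot Z|^2=\det(I-\mathsf K')^{-1},$$
where $\mathsf K'$ is the compression of $\mathsf K$ to step functions. Its eigenvalues lie in $[0,1-c/2]$ and sum to at most $2\tau$. By convexity of $-\log(1-x)$, the right side is at most
$$D:=\exp\{4\tau\log(2/c)\}.$$
The Cauchy–Schwarz inequality now gives
$$\mathbb P\{\Xi'\in A\}\le\{D\,\Pi_{\nu_1}(A)\}^{1/2},\qquad|\mathbb P\{\Xi'\in A\}-\Pi_{\nu_1}(A)|\le(D-1)^{1/2} \tag{7.4}$$
for all events determined by the cell counts. Along a refining sequence of partitions that generates the Borel sets, these events form a generating algebra. The monotone class theorem extends (7.4) to all $A$.

*Step 4: conclusion.* By (7.3), $\Pi_{\nu_1}(A)\le\{e^\Delta\Pi_\nu(A)\}^{1/2}$. Together with (7.2) and (7.4), this proves (ii).

For (i) we may assume $\Delta+\tau\le1/4$. Then (7.4) holds with $\mathcal B=\{1,\ldots,n\}$ and $c=1$. Add the three total variation bounds supplied by (7.2)–(7.4).

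For (iii), delete each point independently with probability $1/n$, and replace $\nu$ by $\nu':=(1-1/n)\nu$. Neither $\Delta$ nor $\tau$ increases, and (ii) applies with $\mathcal B=\emptyset$ and $c=1/n$. No point is deleted with probability at least $1/4$. Also $\Pi_{\nu'}(A)\le e\,\Pi_\nu(A)$, because $\int(\nu-\nu')\le1$. Since $4e^{1/4}<6$, the claim follows. ∎

## 8. Controlling the conditional intensity

This section proves Proposition 4.2. As in Jeganathan (2004) and Duffy (2016), the tool is Fourier inversion. Only one- and two-dimensional distributions are needed.

### 8.1. Preliminary bounds

Let $\psi$ be the characteristic function of $\varepsilon_0$. Then $|\psi(\lambda)|\le\mathbb Ee^{-\lambda^2\sigma_0^2/2}$. This is $O(\lambda^{-2})$, and is bounded away from one outside any neighbourhood of zero.

Near zero, $-\log|\psi|$ is regularly varying with index $\alpha$ [Ibragimov and Linnik (1971), Theorem 2.6.5]. Potter's bounds give $|\psi(\lambda/B_N)|^N\le\exp(-c|\lambda|^{\alpha/2})$ for $1\le|\lambda|\le\lambda_0B_N$, some $\lambda_0>0$ and all large $N$. Together these facts yield
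$$\int|\lambda|^p|\psi(\lambda)|^N\,d\lambda\lesssim B_N^{-1-p},\qquad p\in[0,2],\ N\ge2.$$

Choose $k_0\ge4$ such that $|a_j|\asymp c_k$ whenever $k\ge k_0$ and $k/2\le j\le2k$. Let $k\ge k_0$, and take $\lfloor k/2\rfloor$ pairs of numbers with $|\alpha_r|\asymp c_k$ and $|\beta_r|\le\beta$. Hölder's inequality with equal exponents, followed by a change of variables, gives
$$\int|\lambda|^p\prod_r|\psi(\lambda\alpha_r+\beta_r)|\,d\lambda\lesssim d_k^{-1}\{d_k^{-p}+(\beta/c_k)^p\}. \tag{8.1}$$

By the construction in Section 7, $\mathbb E[f_t(x)\mid\mathcal H]$ is the Gaussian conditional density of $x_t$ at $x$. It is at most $C\sigma_t^{-1}$, because $a_0\ne0$. Likewise, for $s\ne t$, $\mathbb E[f_s(x)f_t(x')\mid\mathcal H]$ is the Gaussian conditional density of $(x_s,x_t)$. The $L^1$ norms of the corresponding conditional characteristic functions are at most $C\sigma_t^{-1}$ and $C\sigma_s^{-1}\sigma_t^{-1}$. This justifies the uses of Fubini's theorem below.

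In the next two lemmas, $l\ge0$, $t_l:=2l+k_0$, and $\Psi_t=\Psi(\omega_{t-l},\ldots,\omega_t)$ takes values in $L^2(P_u)$, with $\|\Psi_0\|_*<\infty$. Constants do not depend on $l$, $\Psi$ or $x$.

**Lemma 8.1.** *For every $t\ge1$, $\mathbb E[f_t(x)^2\|\Psi_t\|^2]\lesssim\|\Psi_0\|_*^2$. For $t\ge t_l$ and $z\in(0,\infty]$,*
$$\mathbb E[f_t(x)^2\|\Psi_t\|^2\mathbf 1\{\varsigma_t<z\}]\lesssim d_t^{-1}\,\mathbb E[\varsigma_0^{-1}\|\Psi_0\|^2\mathbf 1\{\varsigma_0<z\}]\lesssim d_t^{-1}\|\Psi_0\|_*^2.$$

*Proof.* We have $f_t\le\varsigma_t^{-1}\lesssim\sigma_t^{-1}+R_t$, where
$$R_t:=\Bigl(\sum_{j\ge1}|b_j|\sigma_{t+j}^{-2}\Bigr)^{1/2}.$$
This variable is integrable and independent of $\{\omega_r\}_{r\le t}$. Hence
$$\mathbb E[\varsigma_t^{-1}(1+\sigma_t^{-1})\|\Psi_t\|^2]\lesssim\|\Psi_0\|_*^2.$$
This gives the first bound and the last inequality.

Now let $t\ge t_l$, and let $Y\ge0$ be a bounded function of $\{\omega_r\}_{r\ge t-l}$. The innovations $\varepsilon_r$ with $1\le r\le t/2$ are independent of $Y$ and of all other innovations. By (7.1) and (8.1),
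$$\mathbb E[Yf_t(x)]=\frac1{2\pi}\int e^{-i\lambda x}\,\mathbb E[Ye^{i\lambda x_t}]\,d\lambda\lesssim d_t^{-1}\,\mathbb EY. \tag{8.2}$$
Monotone convergence extends the bound to unbounded $Y$. Take $Y=\varsigma_t^{-1}\|\Psi_t\|^2\mathbf 1\{\varsigma_t<z\}$. ∎

### 8.2. The zero energy estimate

**Lemma 8.2.**

*(i) If $\mathbb E\Psi_0=0$, then $\mathbb E\|\sum_{t\le n}f_t(x)\Psi_t\|^2\lesssim(1+l)^3e_n\kappa_n\|\Psi_0\|_*^2$.*

*(ii) If $|x-x'|$ is bounded, then $\mathbb E\{\Lambda^0(x)-\Lambda^0(x')\}^2\lesssim e_n\kappa_n$.*

*Proof.* (i) Normalize so that $\|\Psi_0\|_*=1$. By Lemma 8.1, the sum over $t<t_l$ has second moment $O(t_l^2)$. Expand the square of the remaining sum. By Lemma 8.1 and the Cauchy–Schwarz inequality, the pairs with $|t-s|<t_l$ contribute $O(t_le_n)$.

It remains to treat $s\ge t_l$ and $t=s+k$ with $k\ge t_l$. Fourier inversion gives
$$\bigl|\mathbb E[f_s(x)f_t(x)\langle\Psi_s,\Psi_t\rangle]\bigr|\le\iint\bigl|\mathbb E[e^{i\lambda_1x_s+i\lambda_2x_t}\langle\Psi_s,\Psi_t\rangle]\bigr|\,d\lambda_1\,d\lambda_2. \tag{8.3}$$
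For $r\ge1$, the coefficient of $\varepsilon_r$ in $\lambda_1x_s+\lambda_2x_t$ is
$$z_r:=\lambda_1a_{s-r}+\lambda_2a_{t-r},$$
where $a_j=0$ for $j<0$. The four sets of integers
$$I_1:=[1,s/2],\quad A_s:=[s-l,s],\quad I_2:=(s,s+k/2],\quad A_t:=[t-l,t]$$
are disjoint, and the pairs $(\omega_r,\varepsilon_r)$ are i.i.d. So the integrand in (8.3) is at most
$$\bigl\|\mathbb E[e^{i\sum_{A_s}z_r\varepsilon_r}\Psi_s]\bigr\|\cdot\bigl\|\mathbb E[e^{i\sum_{A_t}z_r\varepsilon_r}\Psi_t]\bigr\|\cdot\prod_{r\in I_1\cup I_2}|\psi(z_r)|.$$

Because $\Psi$ is centred, we may subtract one from each exponential. The Cauchy–Schwarz inequality, $|e^{iy}-1|\le2|y|^\gamma$ and $\mathbb E|\varepsilon_0|^{2\gamma}<\infty$ then bound the first two factors by $C\sum_{A_s}|z_r|^\gamma$ and $C\sum_{A_t}|z_r|^\gamma$. Since $H-1/\alpha<1/2$, we have $|a_j|^\gamma\lesssim(1+j)^{1/2}$. Also $|a_{t-r}|\asymp c_k$ on $A_s$. The integrand is therefore at most
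$$C(1+l)^3\,|\lambda_2|^\gamma\bigl(|\lambda_1|^\gamma+|c_k\lambda_2|^\gamma\bigr)\prod_{r\in I_1\cup I_2}|\psi(z_r)|. \tag{8.4}$$

On $I_1$ we have $|a_{s-r}|\asymp c_s$ and $|a_{t-r}|\asymp c_t$. On $I_2$ we have $z_r=\lambda_2a_{t-r}$ with $|a_{t-r}|\asymp c_k$. Integrate (8.4) first in $\lambda_1$, using (8.1) with $\beta=Cc_t|\lambda_2|$, and then in $\lambda_2$, using (8.1) with $\beta=0$. The result is at most a multiple of
$$(1+l)^3d_s^{-1}d_k^{-1-\gamma}\bigl\{d_s^{-\gamma}+(c_t/c_s)^\gamma d_k^{-\gamma}+c_k^\gamma d_k^{-\gamma}\bigr\}.$$

If $k\le s$, then $c_t\asymp c_s$. If $k>s$, then $c_t/(c_sd_k)\asymp1/(c_sB_k)\lesssim1/d_s$. In either case the expression in braces is at most a multiple of $d_s^{-\gamma}+(1+c_k)^\gamma d_k^{-\gamma}$. Summing over $s,k\le n$ gives the bound
$$C(1+l)^3\Bigl\{\Bigl(\sum_{k\le n}d_k^{-1-\gamma}\Bigr)^2+e_n\kappa_n\Bigr\}.$$
By the Cauchy–Schwarz inequality, the square is at most $\sum_kd_k^{-1}\sum_kd_k^{-1-2\gamma}\lesssim e_n\kappa_n$.

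(ii) Repeat the argument with $l=0$, $\Psi=1$, and $f_t(x)-f_t(x')$ in place of $f_t(x)$. The inversion formula now contains the factor
$$|e^{-i\lambda_1x}-e^{-i\lambda_1x'}|\,|e^{-i\lambda_2x}-e^{-i\lambda_2x'}|\lesssim|\lambda_1\lambda_2|^\gamma.$$
So (8.4) again bounds the integrand. ∎

*Proof of Proposition 4.2.* Let $g_t^{(l)}:=\mathbb E[g_t\mid\omega_{t-l},\ldots,\omega_t]$ and $g_t^{(-1)}:=\mathbb Eg_t=1$. Put $\Psi_t^{(l)}:=g_t^{(l)}-g_t^{(l-1)}$. Each $\Psi^{(l)}_t$ is centred, and $g_t=1+\sum_{l\ge0}\Psi_t^{(l)}$. By Assumption 2(iii),
$$\sum_{l\ge0}(1+l)^{3/2}\|\Psi_0^{(l)}\|_*<\infty. \tag{8.5}$$

Minkowski's inequality and Lemma 8.2(i) give $\mathbb E\|\Lambda(x,\cdot)-\Lambda^0(x)\|^2\lesssim e_n\kappa_n$. Averaging Lemma 8.2(ii) over $x'\in I$ gives $\mathbb E\{\Lambda^0(x)-\bar\Lambda_I\}^2\lesssim e_n\kappa_n$. This proves (i).

The first bound in (ii) follows from (8.2) with $Y=1$, and from $\mathbb Ef_t(x)\lesssim\mathbb E\sigma_0^{-1}$ for $t<k_0$. Next, by Lemma 8.1,
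$$e_n^{-1}\sum_{t\le n}\mathbb E[f_t(x)^2\|\Psi_t^{(l)}\|^2\mathbf 1\{\varsigma_t<z\}]\lesssim\frac{t_l}{e_n}\|\Psi_0^{(l)}\|_*^2+\mathbb E[\varsigma_0^{-1}\|\Psi_0^{(l)}\|^2\mathbf 1\{\varsigma_0<z\}].$$
The same bound holds for the constant term $1$ in the expansion of $g_t$. The right side is at most a multiple of $(1+l)\|\Psi_0^{(l)}\|_*^2$. For each $l$ it tends to zero as $n\to\infty$ and then $z\downarrow0$. Minkowski's inequality, (8.5) and dominated convergence give the rest of (ii), and (iii). ∎

## 9. Proof of Theorem 3.3

The model satisfies Assumption 1, and satisfies Assumption 2 by Example 2.1. With $\gamma=1$ we have $d_n\asymp n^H$, $e_n\asymp n^{1-H}$ and $\kappa_n\asymp n^{1-3H}$. Sufficiency is therefore Theorem 3.1(ii).

For necessity, pass to a subsequence along which $h_nn^{1-3H}\to\infty$. Put
$$T_n:=\sum_{t\le n}\mathbf 1\{x_t\in W_n\}u_t,\qquad Y_n:=\frac{T_n}{h_nn^{1-2H}}.$$
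Under $\mathcal S_n^*(W_n)$, the variance of $T_n$ is $\mathbb EN_n(W_n)\lesssim e_nh_n$, so $Y_n\to0$ in probability. It suffices to show that this fails for the actual sample.

We first bound the second moment. Since $\mathbb Eu_0=0$,
$$\mathbb E[T_n\mid\mathcal G]=\int_{W_n}\int u\,\{\Lambda(x,u)-\bar\Lambda_{[0,1]}\}\,P_u(du)\,dx.$$
By Proposition 4.2(i), this has second moment $O(h_n^2e_n\kappa_n)=O(h_n^2n^{2-4H})$. The expected conditional variance of $T_n$ is at most $\sum_t\mathbb E[\mathbf 1\{x_t\in W_n\}u_t^2]\lesssim e_nh_n$. Hence $\mathbb EY_n^2=O(1)$.

We next correlate $T_n$ with $x_n$. Let $V_t:=\mathbb Ex_t^2\sim vt^{2H}$, where $v>0$. By stationarity of the increments, $r_{t,n}:=\mathbb Ex_tx_n=(V_t+V_n-V_{n-t})/2$. Also $\mathbb Eu_tx_t=\rho$ and $\mathbb Eu_tx_n=\rho a_{n-t}$. Gaussian conditioning gives
$$\mathbb E[T_nx_n]=\rho\sum_{t\le n}\int_0^{h_n}\frac{e^{-x^2/2V_t}}{\sqrt{2\pi V_t}}\Bigl\{a_{n-t}-\frac{r_{t,n}}{V_t}\Bigl(1-\frac{x^2}{V_t}\Bigr)\Bigr\}dx.$$

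Since $a_k\to0$, the terms in $a_{n-t}$ contribute $o(h_nn^{1-H})$. For the others, we have $|r_{t,n}|/V_t\lesssim(n/t)^H$ and $2H<1$. Dominated convergence therefore gives
$$\frac{\mathbb E[T_nx_n]}{h_nn^{1-H}}\to-\frac{\rho}{\sqrt{2\pi v}}\int_0^1\frac{r^{2H}+1-(1-r)^{2H}}{2r^{3H}}\,dr\ne0.$$

Thus $|\mathbb E[Y_n\xi_n]|$ is bounded away from zero, where $\xi_n:=n^{-H}x_n$ has bounded fourth moment. By the Cauchy–Schwarz inequality,
$$(\mathbb E|Y_n\xi_n|)^2\le\mathbb E|Y_n|\,(\mathbb EY_n^2)^{1/2}(\mathbb E\xi_n^4)^{1/2}.$$
So $\mathbb E|Y_n|$ is bounded away from zero. The Paley–Zygmund inequality gives $\mathbb P\{|Y_n|>c\}\ge c$ for some $c>0$ and all large $n$. Contiguity therefore fails. ∎

## 10. Proofs of the results in Section 2

*Proof of Lemma 2.1.* We iterate an approximate reversal of the heat flow, a device familiar from Erdős, Péché, Ramírez, Schlein and Yau (2010). Let $P_w$ denote convolution with $N(0,w)$, and put $p_w:=p-wp''/2$. Then $\int p_w=1$, and $p_w\ge p/2$ for small $w$. Since $p(x+y)\le e^{B|y|}p(x)$, Taylor's formula gives
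$$|P_{w-w'}p_w-p_{w'}|\le C_Bw^2p,\qquad0\le w'\le w\le1. \tag{10.1}$$

Let $w_j:=2^{-j}w_0$ and $\delta_j:=w_j^{3/2}$. Define $\chi_0:=(1-\delta_0)p_{w_0}$ and, for $j\ge1$,
$$\chi_j:=(1-\delta_j)p_{w_j}-(1-\delta_{j-1})P_{w_{j-1}-w_j}p_{w_{j-1}}.$$
By (10.1), $\chi_j=(\delta_{j-1}-\delta_j)p_{w_j}+O(w_j^2)p$. So all the $\chi_j$ are nonnegative if $w_0=w_0(B)$ is small enough.

The sum $\sum_{j\le k}P_{w_j}\chi_j$ telescopes to $(1-\delta_k)P_{w_k}p_{w_k}$, which converges to $p$ by (10.1). Hence $p=\sum_jP_{w_j}\chi_j$. This is the required mixture, with $\mathbb P\{\sigma^2=w_j\}=\int\chi_j=\delta_{j-1}-\delta_j$ for $j\ge1$. Finally, $\sum_j\delta_{j-1}/w_j<\infty$. ∎

*Proof that $\mathcal L(0)>0$.* Put
$$Y_\delta(t):=(2\delta)^{-1}\int_0^t\mathbf 1\{|X(r)|<\delta\}\,dr,\qquad E_t:=\{\liminf_{\delta\to0}Y_\delta(t)>0\}.$$
By continuity of $\mathcal L$, $Y_\delta(1)\to\mathcal L(0)$ almost surely.

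The events $E_t$ increase with $t$. Each is obtained from $E_1$ by the measure-preserving rescaling $Z\mapsto t^{-1/\alpha}Z(t\,\cdot)$. They therefore coincide almost surely, so $E_1$ is invariant under rescaling.

Rescaling is mixing. Indeed, the increments of $Z$ over $\{\eta<|r|<1/\eta\}$, $\eta>0$, generate its $\sigma$-field, and for fixed $\eta$ they are independent of their rescaled versions once $t$ is large. Hence $\mathbb P(E_1)\in\{0,1\}$.

Given the path of $Z$ up to time $s$, the variable $X(r)$, $r>s$, has a density bounded by $C(r-s)^{-H}$. So $Y_\delta(1)$ is bounded in $L^2$, and $\mathbb E\mathcal L(0)=p_X(0)/(1-H)$, where $p_X$ is the density of $X(1)$.

A strictly stable density vanishes at zero only if $\alpha<1$ and the law is totally skewed. When $\alpha<1$ we have $H<1/\alpha$, so the kernel defining $X(1)$ takes both signs, and $X(1)$ is not totally skewed. Thus $\mathbb E\mathcal L(0)>0$, and $\mathbb P(E_1)=1$. ∎
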